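\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bd}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Exact bridge numbers for knots with handlebody surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowman, and later Baker, Bowman, and Luecke, constructed knots $K_{p,q}$ in handlebodies which have nontrivial handlebody surgeries. For all coprime $p,q$ with $|p|,|q|\geq 2$ we show that $K_{p,q}$ has bridge number exactly $\min(|p|,|q|)$ and that its surgery dual has bridge number exactly two.
\end{abstract}

\section{Introduction}

Suppose that a nontrivial Dehn surgery on a knot $K$ in a genus $g$ handlebody $M$ produces a handlebody again. How far can $K$ be from lying in $\bd M$? One measure is the \emph{bridge number} $b(K)$. It is zero if $K$ is isotopic into $\bd M$. Otherwise it is the least $b$ such that $K$ is isotopic to a union of $b$ arcs in $\bd M$ and $b$ properly embedded arcs which are simultaneously parallel into $\bd M$.

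For $g=1$, Gabai~\cite{Gabai89} proved that $b(K)\leq 1$, and the knots were classified by Berge and Gabai~\cite{Berge,Gabai90}. Wu~\cite{Wu93} conjectured the same bound in every genus. Frigerio, Martelli, and Petronio~\cite{FMP} found hyperbolic examples with $b(K)=1$ for each $g\geq 2$. Bowman~\cite{Bowman} disproved the conjecture using knots $K^L_{p,q}$ in a genus $2$ handlebody, where $L$ is a nontrivial $2$--bridge knot and $1<p<q$ are coprime. He showed that $b(K^L_{p,q})\geq 2$ when $q=p+1$ or $q=2p\pm1$. Baker, Bowman, and Luecke~\cite{BBL} extended the construction to every genus $g\geq 2$. They proved that the bridge number is unbounded along certain subfamilies, obtained by twisting along an annulus as in~\cite{BGL}.

We compute the bridge numbers of these knots, and of their surgery duals, exactly. The construction starts from a handlebody $J$ of genus $g\geq2$ and a $3$--punctured sphere $P\subseteq\bd J$ whose boundary curves $\alpha,\beta,\gamma$ are essential in $\bd J$. One attaches $H\cong P\times I$ to $J$ along $P$, obtaining a genus $g$ handlebody $M$. The knot $K_{p,q}$ is the $(p,q)$ curve on a certain once-punctured torus in $H$. Details are in section~\ref{sec:knots}.

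\begin{theorem}\label{main}
Suppose that $\gamma$ meets every meridian disk of $J$. Let $p,q$ be coprime integers with $|p|,|q|\geq 2$, and let $K=K_{p,q}\subseteq M$.
\begin{enumerate}
\item The bridge number of $K$ is $\min(|p|,|q|)$.
\item If $\alpha$ and $\beta$ are jointly primitive in $J$, then a longitudinal surgery on $K$ yields a handlebody in which the dual knot has bridge number $2$.
\item If, in addition, $\gamma$ meets every essential annulus of $J$, then $K$ is hyperbolic and this is its only nontrivial handlebody surgery.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $n=\min(|p|,|q|)$. Lemma~\ref{upper} gives $b(K)\leq n$. If $b(K)<n$, then Lemma~\ref{sweep} provides a sweepout of $M$ all of whose levels meet $K$ in at most $2n-2$ points, contrary to Theorem~\ref{trunk}. This proves (1).

Proposition~\ref{dual} gives the surgery in (2) and shows that the dual knot has bridge number at most $2$. Equality follows from (1) and Lemma~\ref{wu}. Part (3) is the content of Propositions~\ref{hyperbolic} and~\ref{two}.
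\end{proof}

Parts (1) and (2) contain the new results. Part (3) adapts arguments of~\cite{Bowman,BBL}, and is included so that it is available for all $p,q$ and in every genus. The hypothesis on $\gamma$ cannot simply be dropped: if $J=P\times I$, then $K$ is a core of $M$.

\begin{corollary}\label{cor-bowman}
For every nontrivial $2$--bridge knot $L$ and all coprime $1<p<q$, we have $b(K^L_{p,q})=p$. In particular, none of these knots is $1$--bridge.
\end{corollary}

\begin{corollary}\label{cor-all}
For all $g\geq 2$ and $n\geq 2$, the genus $g$ handlebody contains infinitely many inequivalent hyperbolic knots of bridge number exactly $n$ which have a nontrivial handlebody surgery with $2$--bridge dual.
\end{corollary}

Part (1) also covers the knots in the handlebodies of strong Seifert type of~\cite{BBL}, which have boundary-reducing surgeries that are not handlebodies.

Question 1.5 of~\cite{BBL} asks whether a hyperbolic knot with a handlebody surgery and its dual can both have arbitrarily large bridge number. By part (2), the examples of~\cite{Bowman,BBL} do not behave in this way. We do not settle that question. We also do not settle Question 1.4 of~\cite{BBL}, which asks whether a hyperbolic knot with two nontrivial handlebody surgeries must be $1$--bridge.

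The formula in (1) matches Schubert's formula for torus knots~\cite{Schubert}, and the proof explains why. We re-embed $H$ in $S^3$ so that $K$ becomes a torus knot. A sphere which meets this knot in few points has the genus of the Heegaard torus on a definite side. That idea is not new: see Schultens~\cite{Schultens}, Pardon~\cite{Pardon}, Blair and Ozawa~\cite{BO}, and Lunel and de Mesmay~\cite{LM}. Our task is to apply it to a sweepout of $M$ by surfaces of genus $g$. The main point is that the nonplanar pieces in which such surfaces meet $H$ carry only a cyclic subgroup of $\pi_1(H)$, and so can be ignored.

Sections 2 and 3 fix terminology and relate bridge positions to sweepouts. The knots are described in section 4, their surgeries are studied in section 5, and they are distinguished from one another in section 6. The lower bound does not use sections 5 and 6. Section 7 treats the nonplanar pieces of a level surface, section 8 attaches an invariant in $\Z/2$ to the planar pieces, and section 9 follows this invariant through a sweepout.

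\section{Definitions}

All $3$--manifolds and surfaces are orientable, and $N(\cdot)$ denotes a regular neighborhood. A \emph{meridian disk} of a handlebody is a properly embedded disk with essential boundary. A properly embedded annulus or torus is \emph{essential} if it is incompressible and not $\bd$--parallel. A subsurface of the boundary of a $3$--manifold is \emph{$\bd$--compressible} if some properly embedded disk meets it in a single essential arc.

A knot is \emph{hyperbolic} if its exterior is irreducible and $\bd$--irreducible and contains no essential annulus or torus. Two knots are \emph{equivalent} if a homeomorphism of the ambient manifolds carries one to the other. The \emph{dual} of a knot under a surgery is the core of the attached solid torus.

A simple closed curve on the boundary of a handlebody is \emph{primitive} if some meridian disk crosses it exactly once. Two disjoint curves are \emph{jointly primitive} if they have disjoint such disks, each missing the other curve. A curve is \emph{disk-busting} if it meets every meridian disk, and \emph{annulus-busting} if it meets every essential annulus.

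An element of a free group is \emph{primitive} if it belongs to a basis. We use two classical facts, due to Kurosh and Nielsen.
\begin{itemize}
\item[(F1)] If $A$ is a free factor of a free group $F$ and $B\leq F$, then $A\cap B$ is a free factor of $B$. In particular, an element of $B$ which is primitive in $F$ is primitive in $B$.
\item[(F2)] If $\{c,w\}$ and $\{c,w'\}$ are bases of a free group of rank two, then $w'=c^iw^{\pm1}c^j$ for some $i,j$.
\end{itemize}
The next lemma is also well known.

\begin{lemma}\label{factor}
A disk-busting curve $\gamma$ on a handlebody $J$ is not conjugate into a proper free factor of $\pi_1(J)$.
\end{lemma}

\begin{proof}
Otherwise there is a homotopy equivalence $f$ from $J$ to a wedge of circles such that $f(\gamma)$ misses a regular value $x$ on one of the circles. The surface $f^{-1}(x)$ misses $\gamma$, is nonzero in $H_2(J,\bd J)$, and has all of its loops null-homotopic in $J$. Compressions preserve these properties. Compressing as far as possible leaves disks and spheres, and a homologically nontrivial component is a meridian disk missing $\gamma$.
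\end{proof}

\section{Bridge positions and sweepouts}

Let $K$ be a knot in the interior of a handlebody $M$. A \emph{sweepout} of $M$ consists of a spine $\Gamma$ and a product structure $M\setminus\Gamma\cong\bd M\times(0,1]$. We write $\Sigma_t$ for the level $\bd M\times\{t\}$. We require that $\Sigma_1=\bd M$ and that the other levels bound regular neighborhoods of $\Gamma$ which shrink to $\Gamma$ as $t\to0$. We also require that $K$ misses $\Gamma$ and that $t$ restricts to a Morse function on $K$ with distinct critical values.

\begin{lemma}\label{sweep}
If $b\geq1$ and $b(K)\leq b$, then $M$ has a sweepout whose levels each meet $K$ in at most $2b$ points.
\end{lemma}

\begin{proof}
A knot in $\bd M$ has a position with one bridge, so in all cases $K$ has a position with between $1$ and $b$ bridges. Shrink $M$ into its interior, carrying $K$ along, and call the boundary of the smaller copy $\Sigma_{1/2}$. Push each arc of $K$ lying in $\Sigma_{1/2}$ outward so that it has one maximum. Use the disjoint disks of parallelism to move the other arcs into an inner collar of $\Sigma_{1/2}$, with one minimum each. Now $t|_K$ has at most $2b$ critical points. Pulling back by an ambient isotopy gives a sweepout for the original knot.
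\end{proof}

We will need the following result of Wu~\cite[Theorem 5]{Wu93}. It also follows from~\cite[Proposition 3.2]{Bowman}, which characterizes the condition $b(K)\leq1$ in terms of the exterior of $K$.

\begin{lemma}\label{wu}
Suppose that a surgery on $K\subseteq M$ yields a handlebody, with dual knot $K^*$. Then $b(K)\leq1$ if and only if $b(K^*)\leq 1$.
\end{lemma}

\section{The knots}\label{sec:knots}

We follow the description in~\cite[sections 2 and 3]{BBL}. Let $T$ be a once-punctured torus, and let $m,l\subseteq T$ be oriented simple closed curves which cross once. Choose disjoint essential arcs $m',l',v'$ in $T$ with the slopes of $m$, $l$, and $m+l$, meeting $m$ and $l$ minimally. Put
\[
H=T\times[-1,1],\qquad m_-=m\times\{-1\},\qquad l_\pm=l\times\{\pm1\}.
\]
The boundary of the disk $v'\times[-1,1]$ meets each of $m_-$ and $l_+$ once. Let $s$ be one of the two arcs into which these points divide it. Define $P$ to be a regular neighborhood of $m_-\cup s\cup l_+$ in $\bd H$, and let $R$ be the closure of $\bd H\setminus P$. Both are $3$--punctured spheres.

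Let $\alpha$ and $\beta$ be the components of $\bd P$ parallel to $m_-$ and $l_+$, and let $\gamma$ be the third. The disks $m'\times[-1,1]$ and $l'\times[-1,1]$ each meet $P$ in one arc, and they cut $H$ into a ball and $P$ into a disk. Hence $(H,P)\cong(P\times I,P\times\{0\})$. In particular, any two of $\alpha,\beta,\gamma$, suitably based, form a basis of $\pi_1(H)$. Up to sign, their classes in $H_1(H)$ are $m$, $l$, and $m+l$.

Let $k\subseteq T$ be a simple closed curve in the class $pm+ql$, and set $K=K_{p,q}=k\times\{0\}$. This is a core of $H$, so its exterior $X_H$ in $H$ is a thickened torus with a $1$--handle attached on one side.

Now identify $P$ with a subsurface of the boundary of a handlebody $J$ of genus $g\geq2$, so that $\alpha,\beta,\gamma$ are essential in $\bd J$. Then $M=J\cup_PH$ is a handlebody of genus $g$, and the exterior of $K$ in $M$ is $X=J\cup_PX_H$.

\emph{For the rest of the paper, $\gamma$ is disk-busting in $J$ and $n=\min(|p|,|q|)\geq2$.} It follows that $P$ and $\bd J\setminus P$ are incompressible in $J$. Thus $\pi_1(H)$ injects into $\pi_1(M)=\pi_1(J)$.

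Bowman's knots $K^L_{p,q}$ are the case in which $J$ is the exterior of the union of $L$ and its upper tunnel, $\alpha$ and $\beta$ are meridians of $L$, and $\gamma$ is the meridian of the tunnel. See~\cite[section 7]{BBL} for the comparison; our statements do not depend on the order or signs of $p$ and $q$. Here $\alpha$ and $\beta$ are jointly primitive~\cite[section 4]{Bowman}. If a meridian disk of $J$ missed $\gamma$, the group of $L$ would be the free product of $\Z$ and a cyclic group, which is impossible for a nontrivial knot. So $\gamma$ is disk-busting, and Corollary~\ref{cor-bowman} is a special case of Theorem~\ref{main}.

\begin{lemma}\label{upper}
The bridge number of $K$ in $M$ is at most $n$.
\end{lemma}

\begin{proof}
The part of $s$ in $T\times\{-1\}$ is an arc $s_-$ from $m$ to $\bd T$. Cutting $T$ along $m$ gives a $3$--punctured sphere in which $k$ appears as $|q|$ parallel arcs joining the two copies of $m$. Each copy of $m$ can be joined to $\bd T$ by an arc missing these, and an arc joining two given boundary components is unique up to proper isotopy. We may therefore isotope $k$ to meet $m$ in $|q|$ points and to miss $s_-$.

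The curve $k\times\{-1\}$ is isotopic to $K$. It consists of $|q|$ arcs in $R\subseteq\bd M$ and $|q|$ disjoint arcs $a_i$ properly embedded in $P$. The disks $a_i\times I\subseteq P\times I$ show that the $a_i$ are simultaneously parallel into $\bd M$. Hence $b(K)\leq|q|$. Using $T\times\{1\}$ instead gives $b(K)\leq|p|$.
\end{proof}

For hyperbolicity we quote two facts. The first is~\cite[Lemma 2.13]{BBL}, whose six exceptional slopes all have $n\leq 1$; see also~\cite[Lemma 4.10]{Bowman}. The second is part of~\cite[Lemma 3.6]{BBL}.

\begin{lemma}\label{quoted}
Every compressing disk for $\bd H$ in $X_H$ meets $P$ in at least three arcs. If $\alpha$ and $\beta$ are jointly primitive in $J$, then $P$ is $\bd$--incompressible in $J$.
\end{lemma}

\begin{prop}\label{hyperbolic}
Suppose that $\alpha$ and $\beta$ are jointly primitive and $\gamma$ is annulus-busting in $J$. Then $P$ is incompressible and $\bd$--incompressible in $X$, and $K$ is hyperbolic.
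\end{prop}

\begin{proof}
We have seen that $P$ is incompressible, and it is $\bd$--incompressible by Lemma~\ref{quoted}. The pieces $J$ and $X_H$ are irreducible, and $\bd J\setminus P$, $R$, and $\bd N(K)$ are incompressible in them. The usual innermost curve and outermost arc argument shows that $X$ is irreducible and $\bd$--irreducible.

Let $Y$ be $J$ or $X_H$, and let $A\subseteq Y$ be a properly embedded incompressible annulus missing $\bd P$. We claim that $A$ is parallel to an annulus $B\subseteq\bd Y$. For $Y=J$ this holds by hypothesis. For $Y=X_H$ it holds when $\bd A\subseteq\bd N(K)$, because $X_H$ is a compression body.

Any component of $\bd A$ on $\bd H$ is parallel to a component $c$ of $\bd P$. Since $c$ and $K$ are independent in $H_1(H)$, the other component of $\bd A$ also lies on $\bd H$, and by homology it is parallel to $c$. So $A$ cuts a solid torus off $H$. This solid torus is a parallelism because $c$ is primitive, and it misses $K$ because $K$ is not homologous to a multiple of $c$. This proves the claim. The curves $\alpha,\beta,\gamma$ are pairwise independent in $H_1(J)$ and in $H_1(H)$, so $B$ contains at most one of them.

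Suppose that $F\subseteq X$ is an essential annulus or torus. Isotope it to minimize $(|\bd F\cap\bd P|,|F\cap P|)$ lexicographically. Then each component of $F\cap P$ is essential in both surfaces.

If there are arcs of intersection, some component of $F\cap X_H$ is a disk meeting $P$ in two essential arcs. By Lemma~\ref{quoted} its boundary is trivial in $\bd H$, and so forms a bigon with $\bd P$. The bigon must lie in $R$, and we can reduce $|\bd F\cap\bd P|$.

If there are circles of intersection, they cut $F$ into annuli. By the claim, each of these is parallel into $P$ or parallel to a neighborhood in $\bd Y$ of one curve of $\bd P$. In either case we can reduce $|F\cap P|$.

Thus $F$ misses $P$. If $F$ is an annulus, then $B$ contains an even number of curves of $\bd P$, hence none, and $F$ is $\bd$--parallel in $X$. Nor can $F$ be a torus, since $J$ contains no incompressible torus and every incompressible torus in $X_H$ is parallel to $\bd N(K)$.
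\end{proof}

\section{Surgery on the knots}

In this section $\alpha$ and $\beta$ are jointly primitive in $J$. Let $\mu$ be the meridian of $K$, and let $\lambda$ be the longitude determined by $T\times\{0\}$. Write $H(r)$ and $M(r)$ for the results of surgery with slope $r$. Every $H(r)$ is a genus $2$ handlebody, since $K$ is a core of $H$. That $M(\lambda)$ is a handlebody was shown in~\cite{Bowman,BBL}. We repeat the argument in order to keep track of the dual knot.

\begin{prop}\label{dual}
The manifold $M(\lambda)$ is a handlebody, and the dual knot $K^*$ satisfies $b(K^*)\leq2$.
\end{prop}

\begin{proof}
Two meridian disks of the attached solid torus cap off $(T\times\{0\})\cap X_H$ to a disk $D\subseteq H(\lambda)$ which meets $K^*$ twice. Removing a product neighborhood $B=D\times[-1,1]$ from $H(\lambda)$ leaves two pieces $U_-$ and $U_+$.

Each piece is a copy of $T\times I$ with a $2$--handle attached along $k$, and $\kappa_\pm=K^*\cap U_\pm$ is the cocore of the handle. Consider the vertical disk over an arc of $T$ which crosses $k$ once. It shows that $U_\pm$ is a solid torus, and it extends to a disk of parallelism between $\kappa_\pm$ and an arc of $\bd U_\pm$.

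The ball $B$ meets $P$ in a single band. The rest of $P$ consists of annuli $A_\pm\subseteq\bd U_\pm$ with cores parallel to $\alpha$ and $\beta$. Put $Y=U_-\cup_{A_-}J\cup_{A_+}U_+$. Then $B\cap Y$ is the union of the band and $D\times\{\pm1\}$, which is a disk. Hence the inclusion $Y\subseteq M(\lambda)$ is isotopic to a homeomorphism.

By joint primitivity, $J$ is the boundary connected sum of $A_-\times I$, $A_+\times I$, and a handlebody $J_0$ of genus $g-2$. Absorbing the collars $A_\pm\times I$ into $U_\pm$, we see that $Y$ is the boundary connected sum of $U_-$, $U_+$, and $J_0$. So $Y$ is a handlebody. The disks of parallelism for $\kappa_\pm$ can be moved off the summing disks, and therefore these two arcs are simultaneously parallel into $\bd Y$.

Finally, join the two points of $K^*\cap D$ to the arc $\bd D\cap P$ by disjoint arcs in $D$. Their products with $[-1,1]$ guide an isotopy, fixing endpoints, of the two arcs of $K^*\cap B$ to disjoint arcs in $\bd Y$. This is a position of $K^*$ with two bridges.
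\end{proof}

\begin{prop}\label{two}
Suppose that $K$ is hyperbolic. If $M(r)$ is a handlebody, then $r=\mu$ or $r=\lambda$.
\end{prop}

\begin{proof}
Wu~\cite{Wu92} showed that if $\bd M$ is incompressible in $X$ and no essential annulus joins $\bd M$ to $\bd N(K)$, then any two fillings in which $\bd M$ compresses are at distance at most one. So we need only rule out $r=\lambda\pm\mu$.

The group $H_1(X_H)$ has basis $m_-,l_-,\mu$, with $\lambda=pm_-+ql_-$ and $l_+=l_-\pm p\mu$. Hence $H_1(H(r))$ has basis $m_-,l_-$, and for some $\delta=\pm1$,
\[
\alpha=m_-,\qquad \beta=\delta p^2m_-+(1+\delta pq)\,l_-.
\]
Both classes are indivisible, and they span a subgroup of index $d=|1+\delta pq|>1$. In particular, $P$ is incompressible in $H(r)$, and so in $M(r)$.

Suppose that $M(r)$ is a handlebody. An incompressible surface in a handlebody is a disk or is $\bd$--compressible, so $P$ has a $\bd$--compressing disk $D$. By Lemma~\ref{quoted}, $D$ lies in $H(r)$. If the arc $D\cap P$ does not separate $P$, then $D$ is nonseparating. If the arc separates $P$, then $D$ misses two curves which span $H_1(H(r);\mathbb{Q})$, so $D$ is separating. Cutting along $D$ thus gives one or two solid tori, each containing one annulus of $P\setminus N(D)$.

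Computing $H_1(H(r),P)$ by excision shows that the product of the winding numbers of these annuli is $d$. An annulus with core $\alpha$ or $\beta$ has winding number one. So one annulus has core $\gamma$ and winding number $d$, and the other, if present, is longitudinal. Therefore $M(r)$ is homeomorphic to the union of $J$ and a solid torus along an annulus whose core $\gamma$ is primitive on neither side. This annulus is incompressible and $\bd$--incompressible, a contradiction.
\end{proof}

\section{Infinitely many examples of each bridge number}

A pair $(J,P)$ satisfying all the hypotheses of Theorem~\ref{main}(3) is said in~\cite[Definition 3.4]{BBL} to be of \emph{strong handlebody type}. Baker, Bowman, and Luecke construct such pairs in every genus $g\geq2$ for the proof of their Theorem 1.2.

\begin{proof}[Proof of Corollary~\ref{cor-all}]
Fix such a pair of genus $g$, and consider the knots $K_{n,q}$ with $q>n$ coprime to $n$. By Theorem~\ref{main}, it is enough to show that they fall into infinitely many equivalence classes.

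The triple $(M,K_{n,q},P)$ determines $q$. Indeed, $H$ is the side of $P$ containing the knot. As $c$ runs over the components of $\bd P$, the groups $H_1(H)/\langle c,K_{n,q}\rangle$ have orders $q$, $n$, and $q-n$.

If infinitely many of the knots were equivalent, their common exterior would therefore contain infinitely many pairwise nonisotopic $3$--punctured spheres, all incompressible and $\bd$--incompressible. But a compact, irreducible, $\bd$--irreducible manifold with no essential annulus or torus contains only finitely many isotopy classes of such surfaces of a given topological type; see~\cite[section 6.3]{Matveev}.
\end{proof}

\section{The position of level surfaces}

Call a closed connected surface in the interior of $M$ \emph{standard} if it bounds a handlebody $V\subseteq M$, possibly a ball, such that $\pi_1(V)$ maps isomorphically onto a free factor of $\pi_1(M)$. Spheres are standard, and so is every level $\Sigma_t$, $t<1$, of a sweepout.

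\begin{lemma}\label{standard}
Let $\Sigma=\bd V$ be standard, and let $D$ be a disk in the interior of $M$ with $D\cap\Sigma=\bd D$. Then each component of the surface obtained by surgering $\Sigma$ along $D$ is standard.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is not a sphere, so that $V$ does not lie in a ball. If $\bd D$ is trivial in $\Sigma$, then by irreducibility the surgery yields a sphere and a surface isotopic to $\Sigma$. If $\bd D$ is essential and $D\subseteq V$, then cutting $V$ along $D$ gives handlebodies whose groups are free factors of $\pi_1(V)$.

Suppose that $\bd D$ is essential and $D$ lies outside $V$. Since $\pi_1(V)$ injects, $\bd D$ also bounds a disk $D'\subseteq V$. The sphere $D\cup D'$ bounds a ball in $M$, and this ball contains one of the pieces of $V$ cut along $D'$. That piece has positive genus, contradicting injectivity.
\end{proof}

The next proposition is where the lower bound uses the full strength of the hypothesis on $\gamma$.

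\begin{prop}\label{nonplanar}
Let $\Sigma$ be a standard surface transverse to $P$, and let $S$ be a nonplanar component of $\Sigma\cap H$. Then the image of $\pi_1(S)$ in $\pi_1(H)$ is cyclic and contains no conjugate of $\gamma$.
\end{prop}

\begin{proof}
If some curve of $\Sigma\cap P$ is trivial in $P$, surger $\Sigma$ along an innermost disk of $P$ and keep the component coming from $S$. At most this caps off a boundary curve of $S$ by a disk in $H$, which changes neither its genus nor its image in $\pi_1(H)$. By Lemma~\ref{standard}, we may thus assume that $\Sigma=\bd V$ meets $P$ only in essential curves.

Now $V\cap P$ consists of annuli and at most one $3$--punctured sphere, all $\pi_1$--injective in $M$. They cut $V$ into handlebodies which are $\pi_1$--injective in $M$. Let $U\subseteq H$ be the one whose boundary contains $S$. Take a base point in $U$, and write $G=\pi_1(H)\leq\pi_1(M)$.

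\emph{Step 1: $U$ has genus at most two.} Let $\wt M\to M$ be the cover corresponding to $G$. Identify $H$, together with $P$ and $U$, with its lift at the base point. Let $\wt V$ be the component of the preimage of $V$ which contains $U$. By (F1), the group $\pi_1(\wt V)=G\cap\pi_1(V)$ is a free factor of $G$. We claim that
\begin{equation}\label{rank}
\operatorname{rank}\pi_1(U)\leq\operatorname{rank}\pi_1(\wt V)\leq2.
\end{equation}
This is clear if $U$ misses $P$, for then $U=\wt V$.

Otherwise, cut $\wt V$ along its intersection with the chosen lift of $P$. This expresses $\pi_1(\wt V)$ as the fundamental group of a finite graph of nontrivial free groups. The vertex groups $G_v$ are finitely generated, since the whole group and the edge groups are. Write $\chi=1-\operatorname{rank}$. Then $\chi(G_v)\leq 0$ for all $v$, and
\[
\sum_v\chi(G_v)=\chi(\pi_1(\wt V))-j,
\]
where $j\in\{0,1\}$ is the number of $3$--punctured spheres in $\wt V\cap P$. If $j=1$, the piece adjacent to the $3$--punctured sphere on the side away from $H$ has group $G$. It contributes $-1$ to the sum and is different from $U$. In both cases $\chi(\pi_1(U))\geq\chi(\pi_1(\wt V))$, which is~\eqref{rank}.

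\emph{Step 2: $U$ does not have genus two.} Suppose it does. Then $\pi_1(\wt V)=G$ by~\eqref{rank}. If $U$ misses $P$, then $G=\pi_1(V)$ is a free factor of $\pi_1(M)$. This makes $\gamma$ primitive in $\pi_1(M)$, contradicting Lemma~\ref{factor}.

So $U$ meets $P$. The boundary curves of $U\cap P$ are nonzero in $H_1(H)$, hence nonseparating in $\bd U$. On a genus two surface, two disjoint nonseparating curves are parallel or have planar complement. As $S$ is nonplanar, $U\cap P$ consists of parallel annuli. These lie in a single annulus $C\subseteq\bd U$, which we may assume contains the base point.

The core $c$ of $C$ is conjugate in $G$ to $\alpha$, $\beta$, or $\gamma$, up to orientation. It is primitive in $G$, so by (F1) there is a basis $\{c,w\}$ of $\pi_1(U)$. Thus $U$ is homotopy equivalent, relative to $C$, to the wedge of $C$ and a circle representing $w$. Since $U$ is attached to the rest of $V$, and to the rest of $\wt V$, only along subsets of $C$, we obtain splittings
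\[
\pi_1(V)=A*\langle w\rangle,\qquad G=\pi_1(\wt V)=\wt A*\langle w\rangle,
\]
with $c\in A$ and $c\in\wt A$. The group $\wt A$ has rank one and $c$ is not a proper power in $G$. Hence $\{c,w\}$ is a basis of $G$.

If $c$ is conjugate to $\gamma^{\pm1}$, then $\gamma$ is conjugate into $A$, a proper free factor of $\pi_1(M)$. If not, some conjugate $\gamma'$ of $\gamma$ forms a basis of $G$ with $c$. By (F2), $\gamma'=c^iw^{\pm1}c^{i'}$. So $\pi_1(V)=A*\langle\gamma'\rangle$, and $\gamma$ is primitive in $\pi_1(M)$. Both conclusions contradict Lemma~\ref{factor}.

\emph{Step 3.} Since $S\subseteq\bd U$ is nonplanar, $U$ is now a solid torus. Any boundary curve of $S$ would be essential in $\bd U$ and would force $S$ to be planar. Hence $S=\bd U$ and $U=V$. The image of $\pi_1(S)$ is the cyclic free factor $\pi_1(V)$ of $\pi_1(M)$, which contains no conjugate of $\gamma$ by Lemma~\ref{factor}.
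\end{proof}

\section{Planar surfaces in $H$}

Cap off $T$ with a disk to obtain a torus $\wh T$. Attach solid tori $W_-$ and $W_+$ to the two ends of $\wh T\times[-1,1]$, with meridians $m_-$ and $l_+$ respectively. The result is $S^3$, and it contains $H$. We identify $\wh T$ with the Heegaard torus $\wh T\times\{0\}$, on which $K$ is a torus knot. The closure $E$ of $S^3\setminus H$ is a genus two handlebody. Fix a point $\infty$ in the interior of $R$.

\subsection{Spheres meeting $K$ in few points}

Call a sphere $Q\subseteq S^3\setminus\{\infty\}$ \emph{light} if it is transverse to $K$ and $|Q\cap K|<2n$. A \emph{light isotopy} is an isotopy in $S^3\setminus\{\infty\}$ through light spheres, except that we allow finitely many simple tangencies with $K$ at which two intersection points are created or cancelled.

\begin{lemma}\label{trivial-curves}
If a light sphere $Q$ is transverse to $\wh T$, then every curve of $Q\cap\wh T$ is trivial in $\wh T$.
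\end{lemma}

\begin{proof}
Otherwise, among the curves which are essential in $\wh T$, choose one which is innermost on $Q$. It cobounds a planar surface on one side of $\wh T$ with curves which are trivial in $\wh T$. So it is null-homotopic in that solid torus, and is parallel to $m$ or to $l$. The essential curves of $Q\cap\wh T$ are all parallel, and there are at least two because $Q$ separates $S^3$. Each meets $K$ at least $n$ times, so $|Q\cap K|\geq2n$.
\end{proof}

For such a sphere, exactly one component of $\wh T\setminus Q$ has genus one. Call it the \emph{body}. All other components lie in disks of $\wh T$. Define $e(Q)\in\Z/2$ to be $1$ if $Q$ separates the body from $\infty$, and $0$ otherwise.

\begin{lemma}\label{isotopy}
Two light spheres which are transverse to $\wh T$ and related by a light isotopy have the same value of $e$.
\end{lemma}

\begin{proof}
After a small perturbation, the isotopy $Q_u$ is still light and is transverse to $\wh T$ except for finitely many center and saddle tangencies, occurring one at a time. Let $F_u$ be the part of $\wh T$ on the side of $Q_u$ away from $\infty$. By Lemma~\ref{trivial-curves}, at generic times the image of $H_1(F_u)$ in $H_1(\wh T)$ has rank $2$ if $e(Q_u)=1$ and rank $0$ if $e(Q_u)=0$. A tangency adds or removes a single handle of $F_u$, so it changes this rank by at most one. Hence the rank is constant.
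\end{proof}

We may therefore define $e(Q)$ for every light sphere by first making it transverse to $\wh T$.

\begin{lemma}\label{tube}
Let $Q$ be a light sphere obtained by joining disjoint light spheres $Q_1$ and $Q_2$ by a thin tube, along an arc which misses $K$ and $\infty$ and meets $Q_1\cup Q_2$ only in its endpoints. Then $e(Q)=e(Q_1)+e(Q_2)$.
\end{lemma}

\begin{proof}
Put the spheres and the arc in general position with respect to $\wh T$. Then $Q\cap\wh T$ consists of $(Q_1\cup Q_2)\cap\wh T$ and some small meridians of the tube. A point in the body for $Q$ lies outside the solid tube, and it lies in the bodies for $Q_1$ and $Q_2$. A generic path from this point to $\infty$ which avoids the solid tube crosses $Q$ as often as it crosses $Q_1\cup Q_2$.
\end{proof}

\subsection{Capping off planar surfaces}

The curves $\alpha$ and $\beta$ bound disjoint disks in $E$, and $\gamma$ bounds a band sum of these disks. Every simple closed curve in $P$ is trivial or parallel to one of the three. So any collection of disjoint curves in $P$ bounds disjoint properly embedded disks in $E$, which we call \emph{caps}. Since $E$ is irreducible, the caps are unique up to isotopy rel boundary.

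Let $S\subseteq H$ be a properly embedded connected planar surface with boundary in the interior of $P$, which meets $K$ transversely in fewer than $2n$ points. Adding caps gives a light sphere $\wh S$, and we put $e(S)=e(\wh S)$. By Lemma~\ref{isotopy}, this does not depend on the caps.

\begin{lemma}\label{disjoint}
If $S$ misses $K$, then $e(S)$ is the mod $2$ intersection number of $S$ with a path in $H\setminus P$ from $K$ to $\infty$.
\end{lemma}

\begin{proof}
The curve $K$ is essential in $\wh T$ and misses $\wh S$, so it lies in the body. The path misses the caps.
\end{proof}

\begin{lemma}\label{vanish}
Suppose that the curves of $\bd S$ which are essential in $P$, if any, are all parallel to $\alpha$ or all parallel to $\beta$. Then $e(S)=0$.
\end{lemma}

\begin{proof}
By symmetry, assume they are parallel to $\alpha$. Choose the caps of the trivial curves parallel to disks in $P$, and push them into $H$, starting with the innermost. Next move the remaining curves within $P$ to parallel copies of $m_-$. These isotopies are supported near $P$, away from $K$ and $\infty$, so they are light. We may take the remaining caps to be parallel meridian disks of $W_-$.

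The sphere $\wh S$ now lies in the interior of the solid torus $Z$ obtained from $H$ by attaching a $2$--handle in $W_-$ along $m_-$. It bounds a ball $B\subseteq Z$, and $\infty\notin B$ because $\infty\in\bd Z$.

Note that $Z\cap\wh T=T\times\{0\}$. If the body lay in $B$, it would be a genus one subsurface of $T\times\{0\}$. Its first homology would then map onto $H_1(H)$, and hence onto $H_1(Z)\cong\Z$. This is impossible for a subset of a ball in $Z$. So the body and $\infty$ lie on the same side of $\wh S$.
\end{proof}

\section{The lower bound}

\begin{theorem}\label{trunk}
Every sweepout of $M$ has a level which meets $K_{p,q}$ in at least $2\min(|p|,|q|)$ points.
\end{theorem}

\begin{proof}
Suppose that every level meets $K$ in fewer than $2n$ points. Since $P$ is disjoint from $K$, we can put the sweepout in general position with respect to $P$ without changing it near $K$. Then $\Gamma$ is transverse to $P$, and there are finitely many critical levels. Each has a single tangency, which is a simple tangency with $K$ or a center or saddle tangency with $P$.

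For a noncritical $t\in(0,1)$, define
\[
f(t)=\sum_S e(S)\in\Z/2,
\]
where $S$ runs over the \emph{planar} components of $\Sigma_t\cap H$.

Fix a path in $H\setminus P$ from $K$ to $\infty$ which misses $\Gamma$ and meets $\bd H$ only at $\infty$, transversely. For $t$ near $0$, the surface $\Sigma_t$ misses both $K$ and the path, so $f(t)=0$ by Lemma~\ref{disjoint}. For $t$ near $1$, the surface $\Sigma_t\cap H$ is a single parallel copy of $R$ which misses $K$ and crosses the path once, so $f(t)=1$. We will reach a contradiction by showing that $f$ is constant.

On an interval containing no tangency with $P$, the components of $\Sigma_t\cap H$ move by proper isotopies. For each planar component this extends to a light isotopy of the capped sphere. So $f$ is constant there by Lemma~\ref{isotopy}, even across tangencies with $K$.

At a center tangency with $P$, one of two things happens, up to reversing $t$. A small disk component may appear in $H$, and it contributes $0$ by Lemma~\ref{vanish}. Or a small disk in an existing component may pass out of $H$ through $P$. This does not affect planarity, and the disk which has passed through can serve as the cap of the new boundary curve. In both cases $f$ is unchanged.

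Finally, consider a saddle tangency. On one side of the critical value, $\Sigma_t\cap H$ is obtained from the surface on the other side by a small isotopy and the addition of a band. The band runs in $H$ alongside an arc $a\subseteq P$ which meets the old surface only in its endpoints. Let $S'$ be the component containing the band. It is formed from one or two old components, and the contributions of all other components are unchanged. There are three cases.

\textbf{Case 1:} $S'$ is nonplanar. Then $S'$ contributes nothing to $f$. Let $S$ be a planar old component which becomes part of $S'$. Every curve of $\bd S$ is freely homotopic in $H$ to a loop in $S'$. By Proposition~\ref{nonplanar}, none of these curves is parallel to $\gamma$, and their classes lie in a cyclic subgroup of $H_1(H)$. As $\alpha$ and $\beta$ are independent, they cannot both occur. Lemma~\ref{vanish} gives $e(S)=0$.

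\textbf{Case 2:} $S'$ is planar and is formed from two components $S_1$ and $S_2$. Both are planar. Choose disjoint caps for $S_1\cup S_2$. The new boundary curve of $S'$ is capped by joining two of these caps with a band in $E$ alongside $a$. The bands in $H$ and in $E$ together form a thin tube around $a$. Hence $e(S')=e(S_1)+e(S_2)$ by Lemma~\ref{tube}.

\textbf{Case 3:} $S'$ is planar and is formed from one component $S$. A band joining different boundary curves of $S$ would create genus. So both ends of $a$ lie on one curve of $\bd S$, which is split into two curves of $\bd S'$. Choose caps for $S'$, and push the band through $P$ into $E$. There it joins the caps of these two curves into a single disk, disjoint from the other caps. This is a light isotopy from $\wh S'$ to a capping of $S$, and so $e(S')=e(S)$.

Thus $f$ is constant, which is the desired contradiction.
\end{proof}

\end{document}
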